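\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{letteredthm}{Theorem}
\renewcommand{\theletteredthm}{\Alph{letteredthm}}
\newtheorem*{mainthm}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\FL}{\mathbf{FL}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\W}{\mathrm{(W)}}

\begin{document}

\title[The ordered sets that embed in a free lattice]{An ordered set embeds in a free lattice if and only if it is triple-separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordered set $P$, of any cardinality, embeds in a free lattice if and only if each $p\in P$ can be given a finite set $S(p)$ of Dedekind--MacNeille cuts so that, whenever $p\le d\le q$, some cut between $p$ and $q$ belongs to all three of $S(p)$, $S(d)$ and $S(q)$. This answers a question left open in the monograph of Freese, Je\v{z}ek and Nation. The proof sorts the elements of a free lattice by length. A set of bounded length has a join, by the pigeonhole principle, and with these joins an arbitrary map into a free lattice can be corrected to an order-preserving one.

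The corresponding condition on pairs $p\le q$ suffices when $|P|\le\aleph_1$. It suffices for all $P$ exactly when every Cohen algebra has the weak Freese--Nation property, a statement independent of ZFC. We also determine the trees that embed in a free lattice, and the sublattices of free lattices among the lattices that satisfy Whitman's condition and the cover conditions of Freese and Nation.
\end{abstract}

\maketitle

\section{The problem, its history, and the theorem}
\label{sec:problem}

An \emph{embedding} of an ordered set $P$ in a lattice is a map $h$ such that $p\le q$ if and only if $h(p)\le h(q)$. Joins and meets that happen to exist in $P$ need not be preserved. We write $\FL(X)$ for the free lattice on $X$. Along with the problem of describing the sublattices of free lattices, the monograph of Freese, Je\v{z}ek and Nation \cite{FJN} leaves open its counterpart for orders.

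\begin{quote}
\textbf{Problem}. Which ordered sets can be embedded in a free lattice?
\end{quote}

Every countable ordered set embeds in $\FL(3)$, by work of Crawley and Dean \cite{CD}, and so does the lattice that it freely generates \cite{Dean}. The problem is therefore about uncountable sets, and there obstructions appear. Galvin and J\'onsson \cite{GJ} proved that the chains of a free lattice are countable; indeed a free lattice is a countable union of antichains \cite[Chapter~I]{FJN}. Baldwin, Berman, Glass and Hodges \cite{BBGH} found further restrictions by means of $\Delta$-systems, and Nation and Schmerl \cite{NS} computed the order dimension of relatively free lattices. See \cite{Chan} for a more recent use of such restrictions.

The strongest positive result known to us comes from the theory of projective lattices. Freese and Nation \cite{FN} call $P$ \emph{finitely separable} if there are finite sets $S(p)\subseteq P$ such that $S(p)\cap S(q)$ meets the interval $[p,q]$ whenever $p\le q$. They prove that a finitely separable ordered set freely generates a projective lattice, and hence embeds in a free lattice. This condition is not necessary, since it does not pass to subsets.

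The answer is obtained by making two changes in their definition. The separating elements are taken from the Dedekind--MacNeille completion $\overline P$, and three elements of $P$ must agree on them.

\begin{definition}
\label{def:sep}
A \emph{separator} on $P$ assigns a finite set $S(p)\subseteq\overline P$ to each $p\in P$. We call $P$ \emph{pair-separable} if it has a separator with
\[
S(p)\cap S(q)\cap[p,q]\neq\emptyset \qquad\text{whenever } p\le q \text{ in } P,
\]
and \emph{triple-separable} if it has a separator with
\[
S(p)\cap S(d)\cap S(q)\cap[p,q]\neq\emptyset \qquad\text{whenever } p\le d\le q \text{ in } P.
\]
The intervals are taken in $\overline P$.
\end{definition}

\begin{mainthm}[short form]
An ordered set embeds in a free lattice if and only if it is triple-separable.
\end{mainthm}

\subsection{The shape of the question}

A free lattice is finitely separable, so $P$ embeds in one exactly when some extension of $P$ is finitely separable. That reformulation does not say how to recognize $P$. If one adjoins the cuts that are needed to separate the pairs of $P$, then the new elements must be separated from one another, by further cuts, and so on. The sets attached to the old elements have to stay finite throughout. Theorem~\ref{thm:C} says that this regress can be replaced by a single condition on the three-term chains of $P$ itself.

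There is a direct attack, and it is useful to see where it stops. Given a separator, regard the cuts as free generators, and send $p$ to the meet $\beta(p)$ of those members of $S(p)$ that lie above $p$. This map does not preserve order. The natural repair is to send $d$ to $\bigvee_{p\le d}\beta(p)$, but free lattices are not complete and the join need not exist. For pair-separable sets no repair at all can be proved to work in ZFC (Theorem~\ref{thm:E}).

\subsection{The shape of the proof}

The \emph{length} of an element of a free lattice is the least number of occurrences of generators in a term for it. The argument has four steps.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Lemma~\ref{lem:interp}. A finite chain has an interpolant no longer than its shortest member, in the generators common to all its members.} Only finitely many elements can serve in this way for a given member. This proves necessity.

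\item \emph{Theorem~\ref{thm:A}. Every set of elements of bounded length has a join and a meet.} Such a set involves finitely many shapes of terms, and the pigeonhole principle reduces it to finitely many families whose joins are visible.

\item \emph{Theorem~\ref{thm:B}. Every map $g$ from an ordered set into a free lattice with bounds can be corrected to an order-preserving map.} The correction lies between the lower and upper envelopes of $g$. It treats one length at a time, and at each point it stops after finitely many steps.

\item \emph{Proposition~\ref{prop:embed}. Triple-separability supplies a map $g$ whose correction is an embedding.} The finite set attached to the middle element $d$ is what makes $g(d)$ a finite term.
\end{enumerate}

\subsection{Chains of free sublattices}

The method has a parallel in the solution of Dean's problem by DeMeo and Freese \cite{DF}; see also Lupini \cite{Lupini}. They study an ascending chain of copies of $\FL(3)$. Since a lattice embedding cannot lower complexity, one fixed link bounds the complexity of its transitions to all later links. These transitions then take finitely many values, and the pigeonhole principle extracts a coherent system from them.

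We use that scheme for the coloring condition in Theorem~\ref{thm:C}(d), though none of their theorems. In Lemma~\ref{lem:interp}, similarly, one fixed element bounds the length of the interpolants for all the inequalities that pass through it, because deleting generators cannot raise length. Their finiteness lemma needs a finite set of generators, and the present problem lies entirely beyond that case. Theorem~\ref{thm:A} plays a comparable role for an arbitrary set of generators.

\subsection{What is new}

\begin{itemize}
\item Theorem~\ref{thm:C} solves the problem, in ZFC and for all cardinalities. It also expresses the answer as a lifting property and as a coloring condition on finite subsets.
\item Proposition~\ref{prop:trees} applies the criterion to trees.
\item Theorem~\ref{thm:D} shows that pair-separability is enough in several cases, among them $|P|\le\aleph_1$.
\item Theorem~\ref{thm:E} determines when pair-separability is enough in general. The answer is independent of ZFC.
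\item Theorem~\ref{thm:F} shows that, if finite separability is weakened to triple-separability in the Freese--Nation theorem, the resulting lattices are exactly those sublattices of free lattices that satisfy its cover conditions.
\end{itemize}

Several tools are borrowed. The projections of Section~\ref{sec:prelim} are standard. The pigeonhole argument for Theorem~\ref{thm:A} is that of the sunflower lemma of Erd\H{o}s and Rado \cite{ER}. The formula in Theorem~\ref{thm:B} is of the kind used in Tong's insertion theorem \cite{Tong}. Lemma~\ref{lem:kost} is the construction of Kostinsky \cite{Kos} and of Freese and Nation \cite{FN}. We work in an arbitrary nontrivial variety of lattices because this costs nothing, and we do not claim as new that the class of embeddable ordered sets is the same for all of them; compare \cite{NS}.

\subsection{Contents}

Section~\ref{sec:prelim} fixes notation and restates Definition~\ref{def:sep} without completions. Section~\ref{sec:bounded} carries out steps (1) to (3), and Section~\ref{sec:answer} proves Theorem~\ref{thm:C}. Section~\ref{sec:examples} gives examples. Section~\ref{sec:pairs} compares pairs with triples, Section~\ref{sec:sublattices} treats lattice embeddings, and Section~\ref{sec:questions} closes with remarks and questions.

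\section{Preliminaries}
\label{sec:prelim}

Ordered sets are nonempty. The completion $\overline P$ is a complete lattice containing $P$ in which every element is both a join and a meet of elements of $P$. If $P$ is a lattice, it is a sublattice of $\overline P$.

\subsection{Terms and length}

Fix a nontrivial variety $\V$ of lattices; it contains all distributive lattices. Let $F_{\V}(X)$ be its free lattice on $X$, and let $F(X)$ be $F_{\V}(X)$ with a new least element $0$ and a new greatest element $1$. The empty join in $F(X)$ is $0$ and the empty meet is $1$. For $Y\subseteq X$ we write $F(Y)$ for the sublattice generated by $Y\cup\{0,1\}$.

The lattice $F(X)$ belongs to $\V$. Indeed, a finitely generated sublattice $K$ of $F_{\V}(X)$ is bounded, and $K\cup\{0,1\}$ embeds in the product of $K$ and a three-element chain. Consequently every map $X\to F(X)$ extends to an endomorphism of $F(X)$ fixing $0$ and $1$.

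Terms are built from generators by binary joins and meets. The \emph{length} $\ell(u)$ of $u\in F_{\V}(X)$ is the least number of occurrences of generators in a term for $u$. We fix one shortest term for each $u$, and let $\var(u)$ be the set of generators in it. The elements $0$ and $1$ have length $0$ and involve no generators. For $u\in F(X)$, let $\Sigma(u)$ consist of $0$, $1$ and the values of all terms over $\var(u)$ with at most $\ell(u)$ occurrences of generators. This set is finite.

\begin{lemma}
\label{lem:meetjoin}
For finite $A,B\subseteq X$, we have $\bigwedge A\le\bigvee B$ in $F(X)$ if and only if $A\cap B\ne\emptyset$.
\end{lemma}

\begin{proof}
If $A$ and $B$ are disjoint, send $A$ to $1$ and the other generators to $0$. The converse is clear.
\end{proof}

\subsection{Projections}

For $Y\subseteq X$, let $u\mapsto u^{Y}$ be the endomorphism of $F(X)$ that fixes $Y\cup\{0,1\}$ and sends all other generators to $1$. Define $u\mapsto u_{Y}$ in the same way, sending them to $0$. These are the \emph{upper} and \emph{lower projections} onto $Y$.

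\begin{lemma}
\label{lem:proj}
Both projections preserve order and fix $F(Y)$ pointwise, and $u_Y\le u\le u^Y$. If $u$ is the value of a term over $Z$ with $n$ occurrences of generators, then each of $u_Y$ and $u^Y$ is $0$, is $1$, or is the value of a term over $Y\cap Z$ with at most $n$ occurrences.
\end{lemma}

\begin{proof}
The inequalities hold because terms are monotone. For the last assertion, substitute the constants and remove them by the rules $v\vee0=v\wedge1=v$, $v\wedge0=0$ and $v\vee1=1$.
\end{proof}

\subsection{Witnesses}

Let $A(p)$, $M(p)$ and $B(p)$, for $p\in P$, be finite subsets of some set $C$, whose elements we call \emph{witnesses}. Consider the conditions
\begin{align}
p\le q \quad&\Longleftrightarrow\quad A(p)\cap B(q)\ne\emptyset, \label{eq:pair}\\
p\le d\le q \quad&\Longrightarrow\quad A(p)\cap M(d)\cap B(q)\ne\emptyset. \label{eq:triple}
\end{align}

\begin{lemma}
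\label{lem:witness}
An ordered set is pair-separable if and only if it has finite sets satisfying \eqref{eq:pair}. It is triple-separable if and only if it has finite sets satisfying \eqref{eq:pair} and \eqref{eq:triple}. In particular, both properties pass to subsets.
\end{lemma}

\begin{proof}
Given a separator $S$ of either kind, put
\begin{equation}
\label{eq:fromS}
A(p)=\{c\in S(p):c\ge p\},\qquad B(p)=\{c\in S(p):c\le p\},
\end{equation}
and $M(p)=S(p)$. Conversely, given witnesses, let $\bar c=\bigvee\{p:c\in A(p)\}$ in $\overline P$. By \eqref{eq:pair}, $c\in A(p)\cap B(q)$ implies $p\le\bar c\le q$. So we may take $S(p)=\{\bar c:c\in A(p)\cup M(p)\cup B(p)\}$, with $M(p)$ empty in the case of pairs.
\end{proof}

\section{Elements of bounded length}
\label{sec:bounded}

\subsection{Interpolation along a chain}

\begin{lemma}
\label{lem:interp}
If $u_1\le u_2\le\dots\le u_k$ in $F(X)$, then some element of $[u_1,u_k]$ belongs to every $\Sigma(u_i)$.
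\end{lemma}

\begin{proof}
Choose $j$ with $\ell(u_j)$ least. Apply to $u_j$ the lower projections onto $\var(u_{j-1}),\dots,\var(u_1)$, in that order. The projection onto $\var(u_i)$ fixes $u_i$, so after it has been applied the result lies above $u_i$. We thus obtain $s$ with $u_1\le s\le u_j$. Now apply to $s$ the upper projections onto $\var(u_{j+1}),\dots,\var(u_k)$. Dually, we obtain $t$ with $s\le t\le u_k$. By Lemma~\ref{lem:proj}, $t$ is a constant or the value of a term over $\bigcap_i\var(u_i)$ with at most $\ell(u_j)$ occurrences of generators. Hence $t\in\Sigma(u_i)$ for all $i$.
\end{proof}

\subsection{Joins of bounded sets}

\begin{letteredthm}
\label{thm:A}
Every subset of $F(X)$ whose elements have bounded length has a least upper bound and a greatest lower bound in $F(X)$.
\end{letteredthm}

\begin{proof}
By duality it is enough to treat joins. Note that if finitely many sets have joins, so does their union. A \emph{polynomial} will mean a term in finitely many unknowns and in generators from $X$, the latter being its \emph{coefficients}. Up to the names of the generators there are finitely many terms of any given length. So it suffices to prove the following claim: for every polynomial $t$ in $k$ unknowns and every $T\subseteq X^k$, the set $t[T]=\{t(\sigma):\sigma\in T\}$ has a join.

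We use induction on $k$. For $k=0$ the set has at most one element. Let $k\ge1$, and choose a maximal $T_0\subseteq T$ in which no two distinct tuples have an entry in common.

Suppose that $T_0$ is finite, and let $Y$ be the finite set of entries of its members. By maximality every $\sigma\in T$ has an entry in $Y$. So $T$ is the union of the finitely many sets $\{\sigma\in T:\sigma_i=y\}$, where $1\le i\le k$ and $y\in Y$. On each of them $t$ acts as a polynomial in $k-1$ unknowns, and the induction hypothesis applies.

Suppose that $T_0$ is infinite. The element $t(1,\dots,1)$ is an upper bound of $t[T]$. Let $u$ be any upper bound, and let $Y$ consist of $\var(u)$ and the coefficients of $t$. As $Y$ is finite, some $\sigma\in T_0$ has no entry in $Y$. Then
\[
t(1,\dots,1)=t(\sigma)^Y\le u^Y=u.
\]
So $t(1,\dots,1)$ is the join.
\end{proof}

\subsection{Correcting a map}

\begin{letteredthm}
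\label{thm:B}
Let $P$ be an ordered set and $g\colon P\to F(X)$ any map. There is an order-preserving map $h\colon P\to F(X)$ such that, for all $d\in P$ and $u\in F(X)$,
\begin{enumerate}[label=(\alph*)]
\item if $u\le g(q)$ for every $q\ge d$, then $u\le h(d)$;
\item if $g(p)\le u$ for every $p\le d$, then $h(d)\le u$.
\end{enumerate}
\end{letteredthm}

\begin{proof}
For $n\ge0$, Theorem~\ref{thm:A} allows us to define
\begin{align*}
s_n(d)&=\bigvee\{g(p):p\le d,\ \ell(g(p))\le n\},\\
i_n(d)&=\bigwedge\{g(q):q\ge d,\ \ell(g(q))\le n\}.
\end{align*}
Each $s_n$ and each $i_n$ preserves order. As $n$ grows, $s_n(d)$ increases and $i_n(d)$ decreases. The maps
\[
h_n(d)=\bigvee_{k\le n}\bigl(s_k(d)\wedge i_k(d)\bigr)
\]
also preserve order.

Fix $d$ and put $m=\ell(g(d))$. For $k\ge m$ we have $i_k(d)\le g(d)\le s_k(d)$, and therefore
\[
s_k(d)\wedge i_k(d)=i_k(d)\le i_m(d)=s_m(d)\wedge i_m(d).
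\]
So $h_n(d)$ is constant for $n\ge m$. Let $h(d)$ be this constant value. Any two points of $P$ lie in a set on which $h$ agrees with a single $h_n$, so $h$ preserves order. Finally $i_m(d)\le h_m(d)\le s_m(d)$. In (a) we have $u\le i_m(d)$, and in (b) we have $s_m(d)\le u$.
\end{proof}

\section{The answer}
\label{sec:answer}

\begin{proposition}
\label{prop:embed}
Suppose that $A$, $M$, $B$ satisfy \eqref{eq:pair} and \eqref{eq:triple}, with witnesses from $C$. Then there is an embedding $h\colon P\to F_{\V}(C)$ with
\[
\bigwedge A(d)\le h(d)\le\bigvee B(d)\qquad\text{for all } d\in P.
\]
\end{proposition}

\begin{proof}
In $F(C)$ put $\beta(p)=\bigwedge A(p)$, $\alpha(p)=\bigvee B(p)$ and
\[
g(d)=\bigvee_{p\le d}\ \bigwedge\bigl(A(p)\cap M(d)\bigr).
\]
The join is finite, since $M(d)$ has finitely many subsets. If $p\le d$, then $\beta(p)$ lies below one of the joinands, so $\beta(p)\le g(d)$. If $d\le q$, then by \eqref{eq:triple} every joinand lies below a member of $B(q)$, so $g(d)\le\alpha(q)$.

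Thus, for a fixed $d$, we have $\beta(d)\le g(q)$ for all $q\ge d$, and $g(p)\le\alpha(d)$ for all $p\le d$. Theorem~\ref{thm:B} gives an order-preserving $h$ with $\beta\le h\le\alpha$. The sets $A(d)$ and $B(d)$ are nonempty by \eqref{eq:pair}, so $h(d)$ is neither $0$ nor $1$. If $h(p)\le h(q)$, then $\beta(p)\le\alpha(q)$. Lemma~\ref{lem:meetjoin} then gives $A(p)\cap B(q)\ne\emptyset$, and hence $p\le q$.
\end{proof}

\begin{letteredthm}
\label{thm:C}
For an ordered set $P$ and a nontrivial variety $\V$ of lattices, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $P$ embeds in $F_{\V}(X)$ for some set $X$.
\item $P$ is triple-separable.
\item Whenever $f\colon K\to E$ is a surjective lattice homomorphism with $K\in\V$ and $E$ complete, every order-preserving $\varphi\colon P\to E$ equals $f\circ\psi$ for some order-preserving $\psi\colon P\to K$.
\item There is a function $\rho\colon P\to\mathbb N$ such that every finite subset of $P$ has witnesses satisfying \eqref{eq:pair} and \eqref{eq:triple} with $|A(p)\cup M(p)\cup B(p)|\le\rho(p)$ for each of its elements $p$.
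\end{enumerate}
\end{letteredthm}

\begin{proof}
(a)$\Rightarrow$(b). Regard $P$ as a subset of $F(X)$. Let $M(p)=\Sigma(p)$, and let $A(p)$ and $B(p)$ consist of the members of $\Sigma(p)$ above $p$ and below $p$, respectively. Lemma~\ref{lem:interp} gives \eqref{eq:triple} and the forward implication of \eqref{eq:pair}. The reverse implication is transitivity. Now apply Lemma~\ref{lem:witness}.

(b)$\Rightarrow$(c). Take witnesses from Lemma~\ref{lem:witness}, and take $h$ from Proposition~\ref{prop:embed}. Choose a homomorphism $\pi\colon F_{\V}(C)\to K$ with
\[
f(\pi(c))=\bigvee\{\varphi(p):c\in A(p)\}\qquad\text{for all } c\in C.
\]
This join lies above $\varphi(d)$ if $c\in A(d)$. By \eqref{eq:pair}, it lies below $\varphi(d)$ if $c\in B(d)$. Applying $f\circ\pi$ to the inequalities of the proposition gives $\varphi(d)\le f(\pi(h(d)))\le\varphi(d)$. So $\psi=\pi\circ h$ is as required.

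(c)$\Rightarrow$(a). Let $E$ be the power set of $P$, which belongs to $\V$, and let $f\colon F_{\V}(E)\to E$ be the natural map. Let $\varphi$ send each element to its principal ideal. Since $\varphi$ is an embedding, so is $\psi$.

(b)$\Rightarrow$(d). Restrict one system of witnesses on $P$ to the finite subsets.

(d)$\Rightarrow$(b). Given witnesses on a finite $Q\subseteq P$ that respect $\rho$, list $A(p)\cup M(p)\cup B(p)$ as $c_{p,1},\dots,c_{p,\rho(p)}$, with repetitions if necessary. Record which of the $c_{p,i}$ are equal, and whether $c_{p,i}$ belongs to each of $A(p)$, $M(p)$ and $B(p)$. Each $Q$ has a finite nonempty set of such records, and a record for $Q$ restricts to a record for any subset of $Q$. An inverse limit of finite nonempty sets over a directed index set is nonempty, so we can choose the records coherently. Together they define an equivalence relation on the pairs $(p,i)$, and finite sets $A(p)$, $M(p)$, $B(p)$ of its classes. Conditions \eqref{eq:pair} and \eqref{eq:triple} hold, because each instance involves at most three elements of $P$.
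\end{proof}

With $\V$ the variety of all lattices, the equivalence of (a) and (b) is the theorem stated in Section~\ref{sec:problem}. Since (b) does not mention $\V$, we say from now on simply that $P$ \emph{embeds in a free lattice}. If $P$ is infinite, Proposition~\ref{prop:embed} shows that $|P|$ generators are enough.

\section{Three examples}
\label{sec:examples}

The first two examples show that the classical sufficient condition is not necessary, and that being a countable union of antichains is not sufficient.

\begin{example}
\label{ex:bipartite}
Let $P$ consist of elements $a_n$ $(n<\omega)$ and $b_\xi$ $(\xi<\omega_1)$, with $a_n<b_\xi$ for all $n$ and $\xi$ and no other strict relations. Let $c$ be the cut between the two levels. The separator $S(p)=\{p,c\}$ shows that $P$ is triple-separable. But $P$ is not finitely separable. Given finite sets $S(p)\subseteq P$, choose $b_\xi$ outside every $S(a_n)$, and then $a_n$ outside $S(b_\xi)$. This pair is not separated.
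\end{example}

\begin{example}
Let $P$ consist of elements $a_\xi$ and $b_\xi$ $(\xi<\omega_1)$, with $a_\xi<b_\eta$ exactly when $\xi\ne\eta$. Suppose that \eqref{eq:pair} holds. There is an uncountable set $I$ such that the sets $A(a_\xi)$, $\xi\in I$, form a $\Delta$-system, with root $R$ say. For $\eta\in I$, the finite set $B(b_\eta)$ meets $A(a_\xi)$ for every other $\xi\in I$, so it meets $R$. Then it meets $A(a_\eta)$, which is false. So $P$ does not embed in a free lattice.
\end{example}

The third example is a whole class. A \emph{tree} is an ordered set in which the predecessors of each element are well ordered. By a \emph{limit branch} we mean a set $\{p:p<q\}$ that is nonempty and has no largest element.

\begin{proposition}
\label{prop:trees}
A tree embeds in a free lattice if and only if one can choose a nonempty final segment $E_b$ of each limit branch $b$ so that every element of the tree lies in only finitely many $E_b$.
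\end{proposition}

\begin{proof}
Suppose that \eqref{eq:pair} holds, and put $D_c=\{p:c\in A(p)\}$. For each limit branch $b$ fix $q$ with $b=\{p:p<q\}$. The finitely many sets $D_c$ with $c\in B(q)$ cover $b$ and lie in $b\cup\{q\}$. Call $c\in B(q)$ \emph{good for $b$} if $D_c\cap b$ is cofinal in $b$. Choose $E_b$ disjoint from $D_c$ for all the other $c\in B(q)$. Then each $p\in E_b$ has a member of $A(p)$ that is good for $b$. If $c$ is good for $b$, then $b$ is the set of elements strictly below some member of $D_c$, so $c$ determines $b$. Hence $p$ lies in at most $|A(p)|$ of the sets $E_b$.

Conversely, suppose that the $E_b$ are given. Call these sets and the singletons \emph{blocks}. We partition each set $I$ of the form $\{p:p<q\}$ or $\{p:p\le q\}$ into blocks. If $I$ has a largest element, remove it as a singleton. If $I$ is a limit branch, remove $E_I$. After a block $E$ has been removed, the remainder is $I(E)=\{p:p<\min E\}$, and we repeat. The order types decrease, so the process ends with a finite partition $\Pi(I)$.

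Let $A(p)$ be the finite set of blocks containing $p$, let $B(q)=\Pi(\{p:p\le q\})$, and let
\[
M(d)=A(d)\cup\bigcup_{E\in A(d)}\Pi(I(E)).
\]
Then \eqref{eq:pair} is clear. If $p\le d\le q$, let $E$ be the block of $B(q)$ containing $d$. The block of $B(q)$ containing $p$ is either $E$ or a member of $\Pi(I(E))$, so it belongs to $M(d)$. Thus \eqref{eq:triple} holds, and Theorem~\ref{thm:C} applies.
\end{proof}

For instance, no Aronszajn tree embeds in a free lattice. Choose a limit branch $b$ of each countable limit length. By the pressing-down lemma and the countability of the levels, uncountably many of the $E_b$ have the same least element.

\section{Pairs and triples}
\label{sec:pairs}

An ordered set $Q$ has the \emph{weak Freese--Nation property} \cite{HS,FKS} if there are countable sets $K(e)\subseteq Q$ such that $K(e)\cap K(c)\cap[e,c]\ne\emptyset$ whenever $e\le c$. Every $Q$ of cardinality at most $\aleph_1$ has it: well-order $Q$ in type at most $\omega_1$, and let $K(e)$ be the initial segment that ends with $e$.

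\subsection{When pairs suffice}

Theorem~\ref{thm:A} shows that a fixed element $d$ can take care of all the chains through it in which one end has boundedly many witnesses.

\begin{lemma}
\label{lem:kernel}
Suppose that $A$ and $B$ satisfy \eqref{eq:pair}. For each $d\in P$ and $n\in\mathbb N$ there is a finite set $N(d,n)\subseteq C$ such that
\[
A(p)\cap N(d,n)\cap B(q)\ne\emptyset
\]
whenever $p\le d\le q$ and at least one of $A(p)$, $B(q)$ has at most $n$ elements.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:A}, the join $t$ of the elements $\bigwedge A(p)$ with $p\le d$ and $|A(p)|\le n$ exists in $F(C)$. By \eqref{eq:pair}, $t\le\bigvee B(q)$ for every $q\ge d$. Put $Y=\var(t)$. For such $p$ and $q$, the two projections onto $Y$ give
\[
\bigwedge\bigl(A(p)\cap Y\bigr)\le t^Y=t=t_Y\le\bigvee\bigl(B(q)\cap Y\bigr).
\]
By Lemma~\ref{lem:meetjoin}, $Y$ meets $A(p)\cap B(q)$. The dual argument gives a finite set $Y'$ for the case $|B(q)|\le n$. Let $N(d,n)=Y\cup Y'$.
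\end{proof}

\begin{letteredthm}
\label{thm:D}
Let the separator $S$ show that $P$ is pair-separable. Then $P$ embeds in a free lattice in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $P$ has no three-element chain.
\item The sets $S(p)$ have bounded size.
\item All the sets $S(p)$ lie in a subset $Q$ of $\overline P$ with the weak Freese--Nation property.
\item $|P|\le\aleph_1$.
\end{enumerate}
\end{letteredthm}

\begin{proof}
By Theorem~\ref{thm:C} it is enough to separate triples. Define $A$ and $B$ by \eqref{eq:fromS}. In case (a), $p\le d\le q$ implies $p=d$ or $d=q$, so $S$ already separates triples. In case (b), take $M(d)=N(d,n)$, where $n$ is the bound. Case (d) follows from (c) with $Q=\bigcup_pS(p)$.

For (c), take $C=Q$, and let $K$ be as in the definition of the weak Freese--Nation property. Write each $K(e)$ as the union of an increasing sequence of finite sets $K_n(e)$. If $e\in B(d)$ and $c\in A(d)$, then $e\le d\le c$, and there are finitely many such pairs for each $d$. So we can choose $n(d)\ge|S(d)|$ with
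\[
K_{n(d)}(e)\cap K_{n(d)}(c)\cap[e,c]\ne\emptyset\qquad\text{for all } e\in B(d),\ c\in A(d).
\]
Define a new separator by
\[
S'(d)=S(d)\cup N(d,n(d))\cup\bigcup_{e\in S(d)}K_{n(d)}(e).
\]

Let $p\le d\le q$. Suppose first that $n(p)\le n(d)$ or $n(q)\le n(d)$. Then $A(p)$ or $B(q)$ has at most $n(d)$ elements. Lemma~\ref{lem:kernel} gives an element of $A(p)\cap N(d,n(d))\cap B(q)$, and it lies in $[p,q]$ and in all three of $S'(p)$, $S'(d)$, $S'(q)$.

Suppose instead that $n(p)$ and $n(q)$ both exceed $n(d)$. Choose $e\in A(p)\cap B(d)$ and $c\in A(d)\cap B(q)$, and then $w\in K_{n(d)}(e)\cap K_{n(d)}(c)\cap[e,c]$. We have $p\le e\le w\le c\le q$. Since $e\in S(p)\cap S(d)$, the element $w$ belongs to $S'(p)$ and $S'(d)$. Since $c\in S(q)$, it belongs to $S'(q)$.
\end{proof}

\subsection{A construction with three levels}

Let $\mathbb B$ be a complete lattice, and let $D$ and $E$ be nonempty subsets of it. Assume that $D$ is pair-separable, and that each $e\in E$ is the join of a countable set $Y_e\subseteq D$ and the meet of a countable set $Z_e\subseteq D$. Let $P(D,E)$ have the distinct elements
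\[
a_{e,y}\ \ (e\in E,\ y\in Y_e),\qquad m_{e,c}\ \ (e\le c\text{ in }E),\qquad b_{c,z}\ \ (c\in E,\ z\in Z_c).
\]
Its strict relations are
\[
a_{e,y}<m_{e,c}<b_{c,z},
\]
together with $a_{e,y}<b_{c,z}$ whenever $y\le z$, for arbitrary $e,c\in E$. The relation is transitive, because the existence of $m_{e,c}$ gives $y\le e\le c\le z$. There is no four-element chain.

\begin{lemma}
\label{lem:gadget}
The ordered set $P(D,E)$ is pair-separable. If it embeds in a free lattice, then there are countable sets $K(e)\subseteq\mathbb B$, for $e\in E$, such that $K(e)\cap K(c)\cap[e,c]\ne\emptyset$ whenever $e\le c$ in $E$.
\end{lemma}

\begin{proof}
Let $A_0$ and $B_0$ satisfy \eqref{eq:pair} for $D$. As further witnesses, all distinct from these, take the elements of $P(D,E)$ and symbols $e^-$, $e^+$ for $e\in E$. Then \eqref{eq:pair} holds for the sets
\begin{align*}
A(a_{e,y})&=\{a_{e,y},e^-\}\cup A_0(y), & B(a_{e,y})&=\{a_{e,y}\},\\
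A(m_{e,c})&=\{m_{e,c},c^+\}, & B(m_{e,c})&=\{m_{e,c},e^-\},\\
A(b_{c,z})&=\{b_{c,z}\}, & B(b_{c,z})&=\{b_{c,z},c^+\}\cup B_0(z).
\end{align*}

Now let $h$ embed $P(D,E)$ in $F(X)$. For $e\in E$, let $X_e$ be the union of the sets $\var(h(a_{e,y}))$ for $y\in Y_e$ and $\var(h(b_{e,z}))$ for $z\in Z_e$. It is countable, and so is $F(X_e)$. Define $\iota\colon F(X)\to\mathbb B$ by
\[
\iota(w)=\bigvee\{y: h(a_{e,y})\le w\text{ for some } e\in E \text{ with } y\in Y_e\},
\]
and put $K(e)=\iota(F(X_e))$.

Let $e\le c$ in $E$. Put $v=h(m_{e,c})$ and $w=(v_{X_e})^{X_c}$. By Lemma~\ref{lem:proj}, $w$ lies in $F(X_e)\cap F(X_c)$, and
\[
h(a_{e,y})\le v_{X_e}\le w\le v^{X_c}\le h(b_{c,z})\qquad(y\in Y_e,\ z\in Z_c).
\]
The left side gives $\iota(w)\ge\bigvee Y_e=e$. If $h(a_{e',y'})\le w$, the right side gives $a_{e',y'}\le b_{c,z}$, and hence $y'\le z$, for every $z\in Z_c$. So $\iota(w)\le\bigwedge Z_c=c$. Thus $\iota(w)\in K(e)\cap K(c)\cap[e,c]$.
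\end{proof}

\subsection{Independence}

The \emph{Cohen algebra} $\mathbb C(X)$ is the completion of the free Boolean algebra on $X$. It satisfies the countable chain condition. We write $T\subseteq^*T'$ when $T\setminus T'$ is finite, and $T=^*T'$ when this holds in both directions.

We need one result from set theory, due to Fuchino and Soukup \cite{FS}; see also the introduction of \cite{FGSS}. Assume the continuum hypothesis, and assume that $\square_\mu$ holds and $\operatorname{cf}([\mu]^{\aleph_0},\subseteq)=\mu^+$ for every singular cardinal $\mu$ of countable cofinality. Then every complete Boolean algebra with the countable chain condition has the weak Freese--Nation property. The hypotheses hold if $V=L$.

\begin{letteredthm}
\label{thm:E}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every pair-separable ordered set embeds in a free lattice if and only if every Cohen algebra has the weak Freese--Nation property. In particular, both statements hold if $V=L$.
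\item Suppose that there are sets $T_\xi\subseteq\omega$, for $\xi<\omega_2$, with $T_\xi\subseteq^*T_\eta$ exactly when $\xi\le\eta$. Then some pair-separable ordered set of cardinality $\aleph_2$, with no four-element chain, embeds in no free lattice. All its subsets of cardinality at most $\aleph_1$ do embed.
\end{enumerate}
\end{letteredthm}

The hypothesis of (b) follows from Martin's axiom and $2^{\aleph_0}>\aleph_1$. So, if ZFC is consistent, it does not decide whether triples can be replaced by pairs in Theorem~\ref{thm:C}.

\begin{proof}
(a) Suppose that pair-separable sets embed. Take $\mathbb B=E=\mathbb C(X)$, and let $D$ be the free Boolean algebra on $X$. This $D$ is finitely separable: by propositional interpolation, one may attach to each element the finite subalgebra generated by the variables in a term for it. By density and the countable chain condition, every element of $\mathbb B$ is a countable join, and dually a countable meet, of elements of $D$. Lemma~\ref{lem:gadget} now shows that $\mathbb C(X)$ has the weak Freese--Nation property.

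Conversely, suppose that Cohen algebras have the property, and let $P$ satisfy \eqref{eq:pair} with witnesses from $C$. Define an order-preserving map $j\colon\overline P\to\mathbb C(C)$ by
\[
j(z)=\bigvee\Bigl\{\bigwedge A(p):p\in P,\ p\le z\Bigr\}.
\]
If $z\not\le z'$, there are $p,q\in P$ with $p\le z$, $z'\le q$ and $p\not\le q$. Then $j(z)\ge\bigwedge A(p)$ and $j(z')\le\bigvee B(q)$, while $A(p)$ and $B(q)$ are disjoint sets of free generators. Hence $j(z)\not\le j(z')$, and $j$ is an embedding. The map $r(u)=\bigvee\{z:j(z)\le u\}$ therefore preserves order and satisfies $r(j(z))=z$. If $K$ shows that $\mathbb C(C)$ has the weak Freese--Nation property, then $z\mapsto r(K(j(z)))$ shows that $\overline P$ has it. Theorem~\ref{thm:D}(c) applies.

(b) Let $\mathbb B$ be the power set of $\omega$. Let $D$ consist of the finite and the cofinite sets; it is countable, hence finitely separable. Let $E$ consist of the sets $e$ with $e=^*T_\xi$ for some $\xi$. Take for $Y_e$ the finite subsets of $e$, and for $Z_e$ its cofinite supersets. Then $P(D,E)$ is pair-separable and has cardinality $\aleph_2$. Its subsets of cardinality at most $\aleph_1$ embed, by Lemma~\ref{lem:witness} and Theorem~\ref{thm:D}(d).

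Suppose that $P(D,E)$ embeds, and take $K$ from Lemma~\ref{lem:gadget}. We reach a contradiction by the standard argument that $\omega_2$ lacks the weak Freese--Nation property; compare \cite{FKS}. For $w\subseteq\omega$, let $o(w)$ be the least $\eta$ with $w\subseteq^*T_\eta$, if there is one. Let $H(\xi)$ be the countable set of the defined values $o(w)$ with $w\in K(e)$ for some $e=^*T_\xi$. For $\xi<\eta$, the lemma applied to $T_\xi\cap T_\eta\subseteq T_\eta$ gives a set $w$ with
\[
o(w)\in H(\xi)\cap H(\eta)\qquad\text{and}\qquad\xi\le o(w)\le\eta.
\]
Choose $\eta<\omega_2$ of cofinality $\omega_1$ such that $H(\xi)\subseteq\eta$ for all $\xi<\eta$. Then choose $\xi<\eta$ larger than every member of $H(\eta)\cap\eta$. For this pair, $o(w)$ lies in $H(\eta)\cap\eta$ and is at least $\xi$, which is impossible.
\end{proof}

\begin{remark}
The example in (b) shows that neither the bound in Theorem~\ref{thm:D}(a) nor the bound in Theorem~\ref{thm:D}(d) can be raised in ZFC. Nor does the generalized continuum hypothesis make pairs sufficient: relative to the consistency of Chang's conjecture for $\aleph_\omega$, it is compatible with the failure of the weak Freese--Nation property for $\mathbb C(\aleph_\omega)$ \cite{FGSS}.
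\end{remark}

\section{Sublattices}
\label{sec:sublattices}

In this section $\V$ is the variety of all lattices. Whitman's condition $\W$ says that $a\wedge b\le c\vee d$ implies that $a$ or $b$ lies below $c\vee d$, or that $a\wedge b$ lies below $c$ or $d$. By induction it extends to finite joins in place of $c\vee d$.

A \emph{join cover} of $a\in L$ is a finite nonempty set $U\subseteq L$ with $a\le\bigvee U$. It is \emph{nontrivial} if $a$ lies below no member of $U$. A set $U'$ \emph{refines} $U$ if each member of $U'$ lies below a member of $U$. We say that $L$ has \emph{finite join covers} if there are a function $r\colon L\to\mathbb N$ and, for each $a$, a finite set $\mathcal C(a)$ of nontrivial join covers of $a$, such that
\begin{enumerate}[label=(\roman*)]
\item every nontrivial join cover of $a$ is refined by a member of $\mathcal C(a)$;
\item $r(u)<r(a)$ whenever $u\in U\in\mathcal C(a)$.
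\end{enumerate}
We say that $L$ has \emph{finite covers} if $L$ and its dual both have finite join covers. In these terms, the theorem of Freese and Nation \cite{FN} is that a lattice is projective if and only if it satisfies $\W$, has finite covers, and is finitely separable.

\begin{letteredthm}
\label{thm:F}
Let $L$ satisfy $\W$ and have finite covers. Then $L$ is isomorphic to a sublattice of a free lattice if and only if it is triple-separable. If $|L|\le\aleph_1$, this holds if and only if it is pair-separable.
\end{letteredthm}

We include a proof of the known construction that converts order-preserving maps into homomorphisms \cite{Kos,FN}.

\begin{lemma}
\label{lem:kost}
Let $L$ have finite join covers, and let $\psi$ be an order-preserving map from $L$ to a lattice $K$. Define, by recursion on $r(a)$,
\[
\psi_*(a)=\psi(a)\wedge\bigwedge_{U\in\mathcal C(a)}\ \bigvee_{u\in U}\psi_*(u),
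\]
with $\psi_*(a)=\psi(a)$ if $\mathcal C(a)$ is empty.
\begin{enumerate}[label=(\alph*)]
\item $\psi_*$ preserves joins.
\item If $L$ satisfies $\W$ and $\psi$ preserves meets, then $\psi_*$ preserves meets.
\item If $f\colon K\to\overline L$ is a homomorphism with $f(\psi(a))=a$ for all $a$, then $f(\psi_*(a))=a$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We prove by induction on $n$ that $\psi_*(a)\le\bigvee\psi_*(U)$ for every $a$ and every join cover $U$ of $a$ on which $r<n$. This is vacuous for $n=0$. Assume it for $n$. If $a\le b$ and $r(b)\le n$, then $\psi_*(a)\le\psi(b)$, and the hypothesis applies to each member of $\mathcal C(b)$, regarded as a join cover of $a$. So $\psi_*(a)\le\psi_*(b)$. This settles the trivial covers on which $r\le n$. A nontrivial such cover $U$ is refined by some $U'\in\mathcal C(a)$, and the same inequality gives
\[
\psi_*(a)\le\bigvee\psi_*(U')\le\bigvee\psi_*(U).
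\]
The induction is complete, and it shows that $\psi_*$ preserves order and joins.

(b) We have $\psi_*(a)\wedge\psi_*(b)\le\psi(a)\wedge\psi(b)=\psi(a\wedge b)$. If $U\in\mathcal C(a\wedge b)$, then by $\W$ the set $U$ is a join cover of $a$ or of $b$, so $\psi_*(a)\wedge\psi_*(b)\le\bigvee\psi_*(U)$ by (a). Hence $\psi_*(a)\wedge\psi_*(b)\le\psi_*(a\wedge b)$. The reverse inequality holds because $\psi_*$ preserves order.

(c) By induction on $r(a)$, $f(\psi_*(a))=a\wedge\bigwedge_{U\in\mathcal C(a)}\bigvee U=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Necessity follows from Theorem~\ref{thm:C}. Suppose that $L$ is triple-separable, and let $f\colon\FL(\overline L)\to\overline L$ be the natural homomorphism. By Theorem~\ref{thm:C}(c) there is an order-preserving $\psi\colon L\to\FL(\overline L)$ with $f(\psi(a))=a$ for all $a$. The dual of Lemma~\ref{lem:kost} turns $\psi$ into a meet-preserving map with the same property. The lemma itself then turns that map into a homomorphism with the same property, and such a homomorphism is injective. The last assertion follows from Theorem~\ref{thm:D}(d).
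\end{proof}

\section{Remarks and questions}
\label{sec:questions}

\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item \textbf{Longer chains}. Definition~\ref{def:sep} makes sense for chains with any finite number of terms, but nothing changes after three. If $P$ is triple-separable, we may regard it as a subset of $F(X)$. Lemma~\ref{lem:interp} then gives one separator that works for all finite chains, after each $w\in\Sigma(p)$ is replaced by the cut $\bigvee\{p'\in P:p'\le w\}$.

\item \textbf{Finite obstructions}. Whether a finite ordered set with prescribed values of $\rho$ has witnesses as in Theorem~\ref{thm:C}(d) can be decided by a finite search. So an ordered set embeds in a free lattice exactly when it has a coloring by natural numbers that avoids a fixed decidable list of finite colored ordered sets. Is there an explicit description of the minimal members of that list?

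\item \textbf{Lattice embeddings}. Theorem~\ref{thm:F} does not describe all sublattices of free lattices, because a sublattice need not have finite covers. Can triple-separability be combined with a condition on filters and ideals to describe the sublattices of arbitrary cardinality? The same question can be asked for subsemilattices. One difficulty is that the correction in Theorem~\ref{thm:B} preserves order but in general preserves neither joins nor meets.
\end{enumerate}

\end{document}
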